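\documentclass{article}

\usepackage[australian]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\arabic*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\CCliff}{\mathbb{C}\mathrm{l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Dom}{Dom}
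\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the product theorem for families of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of van den Dungen's theorem that a family of spectral triples over the real line, together with a family of lapse operators, defines a product spectral triple.
A change of unknown turns the resolvent equation into an equation with bounded coefficients, which is solved by the Riesz representation theorem.
This gives self-adjointness and the exact domain in one step, under weaker assumptions on the lapse operators.
We also show that the original statement needs a local bound on commutators, which its proof uses but its hypotheses do not imply.
Our theorem shows that this bound is both necessary and sufficient.
\end{abstract}

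\section{Introduction}

In noncommutative geometry \cite{Con94}, a family of spectral triples $\{(\A,{}_{\pi_t}\mH,\D_t)\}_{t\in\R}$ serves as a model for a space foliated by hypersurfaces.
Van den Dungen \cite{Dun18} combines such a family with \emph{lapse operators} $N_t$ to form the operators
\begin{align}
\label{eq:product}
\D_\pm := \mattwo{0}{\pm iN_\bullet^{-\frac12}\partial_tN_\bullet^{-\frac12}+i\D_\bullet}{\pm iN_\bullet^{-\frac12}\partial_tN_\bullet^{-\frac12}-i\D_\bullet}{0}
\end{align}
on $L^2(\R,\mH)^{\oplus2}$.
His main result \cite[Theorem 4.12]{Dun18} states that they define even spectral triples.
The chief difficulty is self-adjointness, because in general neither of $\partial_t$ and $\D_\bullet$ is bounded relative to the other.

There are several approaches to this difficulty.
In \cite{Dun18}, two conjugations reduce the problem to the case $N_t=1$, which is treated, following \cite{DR16}, by the unbounded Kasparov product of Kaad and Lesch \cite{KL13}.
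That construction rests on their theorem on sums of self-adjoint operators \cite[Theorem 7.10]{KL12}, in which a graph norm estimate proves closedness and a regularisation by resolvents identifies the adjoint.
Lesch and Mesland \cite{LM19} prove a more general sum theorem by taking a limit of approximate resolvents.
Operators of the form $\partial_t+\D_\bullet$ also occur in the study of spectral flow \cite{RS95,Dun19}, where one can freeze the coefficients and patch the resulting estimates with a partition of unity \cite{Rab04,FW24}.

In this article we solve the resolvent equation directly, without a sum theorem, a regularisation, or a reduction to $N_t=1$.
Up to a constant unitary factor, $\D_\pm-i\lambda$ equals
\[
K_\bullet\mp N_\bullet^{-\frac12}\partial_tN_\bullet^{-\frac12},
\qquad\text{where}\qquad
K_t:=\mattwo{\D_t}{\lambda}{\lambda}{-\D_t}.
\]
For real $\lambda\neq0$, the operator $K_t$ is \emph{self-adjoint and invertible}.
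In terms of the unknown $v=N_\bullet^{1/2}K_\bullet u$, the resolvent equation has the form $v\mp\partial_t(B_\bullet v)=g$, where $B_t$ is bounded and self-adjoint, with Lipschitz constant $O(|\lambda|^{-1})$.
One integration by parts gives a weak solution $v\in L^2$.
No regularity argument is needed afterwards: $v\in L^2$ says that $u\in\Dom\D_\bullet$, and the equation itself says that $u\in\Dom\partial_t$.

The tools are classical.
The duality argument is the one used by Friedrichs for symmetric positive systems \cite{Fri58}.
The closest earlier idea known to us is Sohr's surjectivity criterion \cite{Soh81}, which treats a sum $T+K$ through a lower bound on $\re\la T^*x|K^{-1}x\ra$; see \cite[Lemma B.1]{Sch05} for a version for maximal accretive operators.
Passing between commuting and anticommuting operators by Clifford matrices is also standard (see \cite[\S2]{LM19}).
Our contribution is to absorb the spectral parameter and the lapse into the single bounded family $B_t$, so that this elementary argument applies.

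The statement of \cite[Theorem 4.12]{Dun18} requires one correction.
Its proof uses the bound
\begin{align}
\label{eq:C}
\sup_{|t|\leq r}\big\|[\D_t,\pi_t(a)]\big\|<\infty
\qquad\text{for all $a\in\A$ and $r>0$.}
\tag{C}
\end{align}
This bound is deduced there from the other hypotheses, but it does not follow from them, and without it the theorem is false (Proposition \ref{prop:example}).
We prove self-adjointness and local compactness of the resolvent without \eqref{eq:C}, and we prove that the remaining axiom of a spectral triple is equivalent to \eqref{eq:C}.
Thus we obtain the theorem in every case in which it is true.

Section \ref{sec:operators} contains three elementary lemmas, from which the main result (Theorem \ref{thm:main}) is derived in Section \ref{sec:product}.
In Section \ref{sec:Kasparov}, which is not needed for the main result, we also recover the description of $\D_\pm$ as a Kasparov product.
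We do not consider the Lorentzian triples of \cite[\S5]{Dun18}.

\section{Families of operators}
\label{sec:operators}

All Hilbert spaces are separable, and inner products are linear in the second variable.
A family $B_t\colon\mH_1\to\mH_2$, $t\in\R$, acts pointwise on functions, and the resulting operator is denoted by $B_\bullet$.
We call the family \emph{Lipschitz} if
\[
\sup_t\|B_t\|<\infty
\qquad\text{and}\qquad
\Lip(B):=\sup_{s\neq t}\frac{\|B_t-B_s\|}{|t-s|}<\infty .
\]
Products of Lipschitz families are Lipschitz.
If a Lipschitz family has uniformly bounded inverses, then these form a Lipschitz family as well, because
\begin{align}
\label{eq:inverse}
B_t^{-1}-B_s^{-1}=B_t^{-1}(B_s-B_t)B_s^{-1}.
\end{align}

We use two standard facts about the Sobolev space $H^1(\R,\mH)$.
First, $\partial_t$ is skew-adjoint on $L^2(\R,\mH)$ with domain $H^1(\R,\mH)$.
Second, $u\in L^2(\R,\mH)$ lies in $H^1(\R,\mH)$ if and only if the difference quotients $\Delta_hu:=h^{-1}(u(\cdot+h)-u)$ are bounded in $L^2$, and in that case they converge in $L^2$ to $u'=\partial_tu$ as $h\to0$.

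\begin{lem}
\label{lem:Leibniz}
If $B_t\colon\mH_1\to\mH_2$ is Lipschitz, then $B_\bullet$ maps $H^1(\R,\mH_1)$ into $H^1(\R,\mH_2)$, and $\|[\partial_t,B_\bullet]\|\leq\Lip(B)$.
\end{lem}
\begin{proof}
The function $\Delta_h(B_\bullet u)-B_\bullet\Delta_hu$ takes the value $h^{-1}(B_{t+h}-B_t)u(t+h)$ at $t$, so its norm is at most $\Lip(B)\|u\|$.
Now let $h\to0$.
\end{proof}

\begin{lem}
\label{lem:solve}
Let $\{B_t\}$ be a Lipschitz family of self-adjoint operators on $\mH$ with $\Lip(B)\leq1$.
For each $g\in L^2(\R,\mH)$ there exists $v\in L^2(\R,\mH)$ such that $B_\bullet v\in H^1(\R,\mH)$ and $v-(B_\bullet v)'=g$.
\end{lem}
\begin{proof}
For $\phi\in H^1(\R,\mH)$, integration by parts gives $2\re\la\phi|B_\bullet\phi'\ra=-\la\phi|[\partial_t,B_\bullet]\phi\ra\geq-\|\phi\|^2$.
Hence $\re\la\phi|\phi+B_\bullet\phi'\ra\geq\frac12\|\phi\|^2$, and so $\|\phi\|\leq2\|\phi+B_\bullet\phi'\|$.
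Therefore $\phi+B_\bullet\phi'\mapsto\la g|\phi\ra$ is a well-defined bounded functional on a subspace of $L^2(\R,\mH)$.
The Riesz representation theorem provides $v\in L^2(\R,\mH)$ with $\la v|\phi+B_\bullet\phi'\ra=\la g|\phi\ra$, that is,
\[
\la B_\bullet v|\phi'\ra=\la g-v|\phi\ra\qquad\text{for all }\phi\in H^1(\R,\mH).
\]
Since $\partial_t^*=-\partial_t$, this says that $B_\bullet v\in H^1(\R,\mH)$ and $-(B_\bullet v)'=g-v$.
\end{proof}

The last lemma is a simple form of the Aubin--Lions lemma \cite{Aub63}.

\begin{lem}
\label{lem:compact}
Let $W$ be a Hilbert space continuously embedded in $\mH$.
Let $\{F_t\}$ be a compactly supported Lipschitz family on $\mH$, such that each $F_t\colon W\to\mH$ is compact.
Then $F_\bullet\colon H^1(\R,\mH)\cap L^2(\R,W)\to L^2(\R,\mH)$ is compact.
\end{lem}
\begin{proof}
For $\delta>0$ and $k\in\Z$, let $u_k\in W$ be the mean of $u$ over $I_k:=[k\delta,(k+1)\delta)$.
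Define $(Q_\delta u)(t):=F_{k\delta}u_k$ for $t\in I_k$.
Each map $u\mapsto u_k$ is bounded into $W$, and only finitely many $F_{k\delta}$ are nonzero, so $Q_\delta$ is compact.
For $t\in I_k$ we have $\|u(t)-u_k\|^2\leq\delta\int_{I_k}\|u'\|^2$ and
\[
F_tu(t)-F_{k\delta}u_k=(F_t-F_{k\delta})u(t)+F_{k\delta}\big(u(t)-u_k\big).
\]
It follows that $\|F_\bullet u-Q_\delta u\|\leq\delta\big(\Lip(F)\|u\|+\sup_t\|F_t\|\,\|u'\|\big)$, so $Q_\delta\to F_\bullet$ in norm as $\delta\to0$.
\end{proof}

\section{Product spectral triples}
\label{sec:product}

\subsection{Families of spectral triples}

Let $\A$ be a dense $*$-subalgebra of a $C^*$-algebra $A$, represented on $\mH$ by $\pi$.
A self-adjoint operator $\D$ defines a \emph{spectral triple} if, for each $a\in\A$, the operator $\pi(a)$ preserves $\Dom\D$, the commutator $[\D,\pi(a)]$ is bounded, and $\pi(a)(\D\pm i)^{-1}$ is compact.
The triple is \emph{even} if a grading commutes with $\pi(\A)$ and anticommutes with $\D$.

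The next two definitions restate \cite[Definitions 4.4 \& 4.8]{Dun18}.
As in that paper, a weak (or strong) derivative is required to be a weakly (or strongly) continuous family of bounded operators.

\begin{defn}
\label{defn:family}
Spectral triples $\{(\A,{}_{\pi_t}\mH,\D_t)\}_{t\in\R}$ form a \emph{weakly differentiable family} if there is a Hilbert space $W$, continuously and densely embedded in $\mH$, such that for all $a\in\A$:
\begin{enumerate}
\item each $\pi_t(a)\colon W\to\mH$ is compact;
\item $\Dom\D_t=W$, and the graph norms are equivalent to $\|\cdot\|_W$ with constants independent of $t$;
\item $t\mapsto\D_t\in\B(W,\mH)$ has a uniformly bounded weak derivative;
\item $t\mapsto\pi_t(a)$ is weakly differentiable in $\B(\mH)$ and strongly continuous in $\B(W)$.
\end{enumerate}
\end{defn}

For $a\in\A$ and $f\in C_c^\infty(\R)$, the element $a\otimes f$ acts as $F_\bullet$, where
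\begin{align}
\label{eq:F}
F_t:=f(t)\pi_t(a).
\end{align}
By the uniform boundedness principle, the weak derivative of $\pi_t(a)$ is locally bounded.
The mean value inequality for matrix coefficients then shows that $F_t\colon\mH\to\mH$ and $\D_t\colon W\to\mH$ are Lipschitz families.

\begin{defn}
\label{defn:lapse}
Positive invertible operators $N_t\in\B(\mH)$ form a \emph{family of lapse operators} if:
\begin{enumerate}
\item $N_t^{1/2}$ and $N_t^{-1/2}$ restrict to uniformly bounded families in $\B(W)$, the first strongly differentiable and the second strongly continuous;
\item the derivative of $N_t^{1/2}$ and the commutator $[\D_t,N_t^{1/2}]$ are uniformly bounded in $\B(\mH)$;
\item $N_t^{1/2}$ commutes with $\pi_t(\A)$.
\end{enumerate}
\end{defn}

We write $M_t:=N_t^{-1/2}$.
Of Definition \ref{defn:lapse} we need only the following consequence, which involves neither $W$ nor $\D_t$.

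\begin{lem}
\label{lem:lapse}
Every family of lapse operators satisfies:
\begin{align}
\label{eq:L}
\text{$\{M_t\}$ and $\{M_t^{-1}\}$ are Lipschitz families of positive operators on $\mH$, and $[M_t,\pi_t(\A)]=0$.}
\tag{L}
\end{align}
\end{lem}
\begin{proof}
Uniform boundedness passes from $W$ to $\mH$ by an argument of Lax \cite{Lax54}.
Indeed, let $T=M_t^{\pm1}$, and take $x\in W$ with $\|x\|=1$.
Iterating $\|Tx\|^2\leq\|T^2x\|$ gives $\|Tx\|^{2^k}\leq\|T^{2^k}x\|\leq C\|T\|_{\B(W)}^{2^k}\|x\|_W$, whence $\|T\|\leq\|T\|_{\B(W)}$.
The bound on the derivative gives $\|(M_t^{-1}-M_s^{-1})x\|\leq C'|t-s|\,\|x\|$ for $x\in W$, and by density for $x\in\mH$.
Finally, $M_t$ is Lipschitz by \eqref{eq:inverse}.
\end{proof}

\subsection{The product operator}

Operators on $\mH$ act diagonally on $\mH^{\oplus2}$.
With the matrices
\[
\Gamma:=\mattwo{1}{0}{0}{-1},\qquad
\mJ:=\mattwo{0}{1}{1}{0},\qquad
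\gamma:=\mattwo{0}{i}{-i}{0},
\]
the operators \eqref{eq:product} read $\D_\pm=\gamma\D_\bullet\pm i\mJ M_\bullet\partial_tM_\bullet$.
We define them on the Hilbert space
\[
\E:=\big(H^1(\R,\mH)\cap L^2(\R,W)\big)^{\oplus2}=\big(\Dom\partial_t\cap\Dom\D_\bullet\big)^{\oplus2}.
\]
By Lemma \ref{lem:Leibniz}, they are bounded from $\E$ to $L^2(\R,\mH)^{\oplus2}$.
As operators in $L^2(\R,\mH)^{\oplus2}$, they are densely defined and symmetric, and they anticommute with $\Gamma$.

\begin{thm}[cf.\ {\cite[Theorem 4.12]{Dun18}}]
\label{thm:main}
Let $\{(\A,{}_{\pi_t}\mH,\D_t)\}_{t\in\R}$ be a weakly differentiable family of spectral triples.
Let $\{N_t\}_{t\in\R}$ be a family of lapse operators or, more generally, any family satisfying \eqref{eq:L}.
Then:
\begin{enumerate}
\item $\D_\pm$ is self-adjoint on $\E$;
\item $F_\bullet(\D_\pm-z)^{-1}$ is compact for every $z\in\C\setminus\R$ and every $F$ as in \eqref{eq:F};
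\item every such $F_\bullet$ preserves $\E$, and the commutators $[\D_\pm,F_\bullet]$ are all bounded if and only if \eqref{eq:C} holds.
\end{enumerate}
Consequently, $\big(\A\odot C_c^\infty(\R),L^2(\R,\mH)^{\oplus2},\D_\pm\big)$ is an even spectral triple, with grading $\Gamma$, if and only if \eqref{eq:C} holds.
\end{thm}
\begin{proof}
\begin{enumerate}
\item
Since $\D_\pm$ is symmetric, it suffices to prove that $\D_\pm-i\lambda$ is surjective for all real $\lambda$ with $|\lambda|$ large.
We have
\begin{align}
\label{eq:factor}
\D_\pm-i\lambda=-i\mJ\big(K_\bullet\mp M_\bullet\partial_tM_\bullet\big),
\qquad
K_t:=\mattwo{\D_t}{\lambda}{\lambda}{-\D_t}.
\end{align}
The operator $K_t$ is self-adjoint on $W^{\oplus2}$, and $\|K_tx\|^2=\|\D_tx\|^2+\lambda^2\|x\|^2$.
So for $|\lambda|\geq1$ it is invertible, with
\[
\|K_t^{-1}\|\leq|\lambda|^{-1},\qquad\|K_t^{-1}\|_{\mH^{\oplus2}\to W^{\oplus2}}\leq c,
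\]
where $c$ depends on neither $t$ nor $\lambda$.
By \eqref{eq:inverse}, the family $K_t^{-1}$ is Lipschitz as a map into $W^{\oplus2}$, and on $\mH^{\oplus2}$ it satisfies
\[
\|K_t^{-1}-K_s^{-1}\|\leq|\lambda|^{-1}\,\|\D_t-\D_s\|_{W\to\mH}\;c .
\]
Hence the self-adjoint operators $B_t:=M_tK_t^{-1}M_t$ form a Lipschitz family with $\Lip(B)=O(|\lambda|^{-1})$.
We take $|\lambda|$ so large that $\Lip(B)\leq1$.

Let $g\in L^2(\R,\mH)^{\oplus2}$.
Lemma \ref{lem:solve}, applied to $\pm B$, provides $v\in L^2(\R,\mH)^{\oplus2}$ with $B_\bullet v\in H^1(\R,\mH)^{\oplus2}$ and $v\mp(B_\bullet v)'=M_\bullet^{-1}g$.
Set
\[
u:=K_\bullet^{-1}M_\bullet v=M_\bullet^{-1}B_\bullet v .
\]
The first expression lies in $L^2(\R,W)^{\oplus2}$, and the second lies in $H^1(\R,\mH)^{\oplus2}$ by Lemma \ref{lem:Leibniz}.
Thus $u\in\E$, and
\[
\big(K_\bullet\mp M_\bullet\partial_tM_\bullet\big)u=M_\bullet\big(v\mp(B_\bullet v)'\big)=g .
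\]
Surjectivity now follows from \eqref{eq:factor}.

\item
The bounded map $\D_\pm-z\colon\E\to L^2(\R,\mH)^{\oplus2}$ is bijective by 1), so its inverse is bounded into $\E$.
By Lemma \ref{lem:compact}, the operator $F_\bullet$ is compact on $\E$.

\item
The operator $F_\bullet$ preserves $H^1(\R,\mH)$ by Lemma \ref{lem:Leibniz}.
It preserves $L^2(\R,W)$, because $F_t$ is strongly continuous and compactly supported in $\B(W)$, and therefore uniformly bounded there.
Since $F_\bullet$ commutes with $M_\bullet$, we have on $\E$
\begin{align}
\label{eq:commutator}
[\D_\pm,F_\bullet]=\pm i\mJ M_\bullet[\partial_t,F_\bullet]M_\bullet+\gamma f\,[\D_\bullet,\pi_\bullet(a)].
\end{align}
The first term is bounded by Lemma \ref{lem:Leibniz}, and the second is bounded if \eqref{eq:C} holds.

Conversely, take $f=1$ on a bounded open interval $I$, and suppose that the second term has norm $C<\infty$.
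For $x\in W$, the function $t\mapsto[\D_t,\pi_t(a)]x$ is continuous.
Testing on $h(t)(x,0)$, with $h\in C_c^\infty(I)$ concentrated near a point $t\in I$, we obtain $\|[\D_t,\pi_t(a)]x\|\leq C\|x\|$.
This proves \eqref{eq:C}.
\qedhere
\end{enumerate}
\end{proof}

\subsection{The commutator condition}

In the proof of \cite[Proposition 4.6]{Dun18}, the bound \eqref{eq:C} is deduced from \cite[Lemma 4.5]{Dun18}, which asserts that $[\D_t,\pi_t(a)]$ is strongly continuous.
The estimate given for that lemma proves continuity only on vectors in $W$, and this does not give a local bound in $\B(\mH)$.

\begin{prop}
\label{prop:example}
There is a weakly differentiable family of spectral triples for which \eqref{eq:C} fails.
For this family and the lapse operators $N_t=1$, the operators $\D_\pm$ do not define spectral triples over $\A\odot C_c^\infty(\R)$.
\end{prop}
\begin{proof}
Let $\mH:=\bigoplus_{n\geq1}\C^2$, and let $\A:=\C^2$ act by diagonal matrices on each summand, independently of $t$.
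Let $W$ be defined by the norm $\|x\|_W^2:=\sum_n16^n\|x_n\|^2$, so that $W\hookrightarrow\mH$ is compact.
Choose $\beta\in C_c^\infty(1,2)$ with $0\leq\beta\leq1$ and $\beta(\frac32)=1$, and set
\[
\D_t:=\bigoplus_{n\geq1}\mattwo{4^n}{n\beta(2^nt)}{n\beta(2^nt)}{4^n}.
\]
Since $n\leq\frac124^n$, we have $\frac12\|x\|_W\leq\|\D_tx\|\leq\frac32\|x\|_W$, and $\D_t$ is self-adjoint on $W$.
The $t$-derivative of the $n$-th block has norm at most $n2^{-n}\|\beta'\|_\infty$ in $\B(W,\mH)$.
These bounds are summable, so $t\mapsto\D_t\in\B(W,\mH)$ is continuously differentiable with bounded derivative.
For each $t$, at most one block is not diagonal, so $[\D_t,a]$ is bounded for every $a\in\A$.
Thus Definition \ref{defn:family} is satisfied.
However, for $p=(1,0)\in\A$ we have $\|[\D_t,p]\|=n$ at $t=\frac32\cdot2^{-n}$.
The last statement follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
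The geometric examples of \cite[Proposition 4.14]{Dun18} satisfy \eqref{eq:C}.
There $a$ is a compactly supported smooth function, and $\|[\D_t,a]\|$ is the supremum of $|da|$ with respect to a metric depending smoothly on $t$.
\end{remark}

\section{The Kasparov product}
\label{sec:Kasparov}

In this section we assume \eqref{eq:C} and \eqref{eq:L}, and we take $A$ to be separable.
The argument is essentially that of \cite[Theorem 4.13]{Dun18} and \cite{KL13}: we deform the lapse to $1$ and apply Kucerovsky's criterion.

By \eqref{eq:inverse}, the resolvents $(\D_t\pm i)^{-1}\colon\mH\to W$ are norm-continuous and uniformly bounded.
Hence $\D_\bullet\pm i$ maps $C_0(\R,W)$ onto $C_0(\R,\mH)$, so that $\D_\bullet$ is regular and self-adjoint on this Hilbert $C_0(\R)$-module.
Moreover, $F_t(\D_t\pm i)^{-1}$ is a compactly supported, norm-continuous family of compact operators.
Together with \eqref{eq:C}, this shows that $\big(\A\odot C_c^\infty(\R),C_0(\R,\mH),\D_\bullet\big)$ is an odd unbounded Kasparov module.

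A product of two odd modules depends on a sign convention.
Let $e$ be the odd self-adjoint unitary generator of $\CCliff_1$, and put $B:=C_0(\R)\otimes\CCliff_1$.
We regard the module above as the graded $B$-module $X:=C_0(\R,\mH)\otimes\CCliff_1$ with operator $S:=\D_\bullet\otimes e$.
We regard $\big(C_c^\infty(\R),L^2(\R),\mp i\partial_t\big)$ as the space $Y:=L^2(\R)^{\oplus2}$, graded by $\Gamma$, with $e$ acting as $\gamma$ and with operator $T:=\pm i\mJ\partial_t$.
This convention gives the product formula used in \cite{Dun18}; the opposite one interchanges $\D_+$ and $\D_-$.

We use Kucerovsky's criterion \cite[Theorem 13]{Kuc97} in the following form.
For $x\in X$, write $R_xy:=x\otimes y$.
An unbounded Kasparov module $(X\mathbin{\hat\otimes}_BY,\D)$ represents the product of $(X,S)$ and $(Y,T)$ if:
\begin{enumerate}[label=(\roman*)]
\item for a set of homogeneous $x$ spanning a dense subspace of $C_0(\R,A)\cdot X$, the operator $R_x$ maps $\Dom T$ into $\Dom\D$, and $\D R_x-(-1)^{\deg x}R_xT$ is bounded (the corresponding condition on $R_x^*$ follows by taking adjoints);
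\item $\Dom\D\subset\Dom(S\otimes1)$;
\item there is a constant $C$ such that $\re\la(S\otimes1)u|\D u\ra\geq-C\|u\|^2$ for all $u\in\Dom\D$.
\end{enumerate}

\begin{thm}[cf.\ {\cite[Theorem 4.13]{Dun18}}]
The spectral triple defined by $\D_\pm$ represents the Kasparov product over $C_0(\R)$ of $\big(\A\odot C_c^\infty(\R),C_0(\R,\mH),\D_\bullet\big)$ with $\big(C_c^\infty(\R),L^2(\R),\mp i\partial_t\big)$.
\end{thm}
\begin{proof}
For $s\in[0,1]$, the family $(1-s)M_t+s$ satisfies \eqref{eq:L}.
By Theorem \ref{thm:main}, the corresponding operators $\D_\pm(s)$ define spectral triples with the common domain $\E$.
As bounded operators on $\E$ they are polynomial in $s$, so their resolvents are norm-continuous into $\E$.
Their commutators \eqref{eq:commutator} are bounded uniformly in $s$.
As above, they define an unbounded Kasparov module over $C([0,1])$.
By homotopy invariance, we may therefore assume that $M_t=1$.

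The map $(\xi\otimes e^j)\otimes y\mapsto\xi\gamma^jy$ identifies $X\mathbin{\hat\otimes}_BY$ with $L^2(\R,\mH)^{\oplus2}$, and $S\otimes1$ with $\gamma\D_\bullet$.
Condition (ii) is then clear.
For (i), take $x=\xi\otimes e^j$, where $\xi(t)=F_tw$ with $w\in W$.
The function $\xi$ is compactly supported, continuous in $W$, and Lipschitz in $\mH$.
By Lemma \ref{lem:Leibniz}, $R_x$ maps $\Dom T$ into $\E$, and
\[
\D_\pm R_x-(-1)^jR_xT=\big(\gamma\D_\bullet\xi\pm i\mJ[\partial_t,\xi]\big)\gamma^j
\]
is bounded.
For (iii), let $u\in\E$.
Since $\Gamma\D_t$ is symmetric, we have
\[
\re\big\la\Gamma\D_\bullet u\,\big|\,u(\cdot+h)-u(\cdot-h)\big\ra
=\re\int_\R\big\la\Gamma(\D_t-\D_{t+h})u(t)\,\big|\,u(t+h)\big\ra\,dt .
\]
Dividing by $2h$ and letting $h\to0$ gives $|\re\la\Gamma\D_\bullet u|u'\ra|\leq C'\big(\|\D_\bullet u\|+\|u\|\big)\|u\|$.
Using $\gamma\mJ=i\Gamma$, we conclude that
\[
\re\la\gamma\D_\bullet u|\D_\pm u\ra=\|\D_\bullet u\|^2\mp\re\la\Gamma\D_\bullet u|u'\ra\geq-C\|u\|^2 .
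\qedhere
\]
\end{proof}

\end{document}
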